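\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\usepackage{hyperref}

\begin{document}

\title{Exothermic electron recoils in the local $Z_2$ fermion DM model with a light dark photon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The local $Z_2$ fermion dark matter (DM) model was proposed as a thermal source of a keV electron recoil line in xenon. The proposal needed a DM mass of $O(1-10)$ MeV and a heavier dark photon, and it assumed that half of the DM is in the excited state. We show that in this regime the relic density itself forces the excited fraction down, to less than $4\times10^{-5}$ for 10 MeV DM. We then study a second branch of the same Lagrangian, where the dark Higgs generates the DM mass $M$, the Dirac mass generates the splitting $\delta$, and the transition current is axial. Annihilation into longitudinal dark photons is in the $p$-wave there. Sub-GeV thermal DM then satisfies the Planck bound with a dark photon \emph{lighter} than the DM, $m_{Z'}\lesssim0.18\,M(M/{\rm GeV})^{1/4}$. One coupling controls both annihilation and de-excitation, so that the excited fraction exceeds $0.43$ for $M\ge0.25$ GeV and $\delta=2$ keV. The ionization rate is at least $\sqrt2\,\delta/m_e$ times that for a vector current, for any halo. For $M=0.25$--$1$ GeV this gives lines near the XENONnT sensitivity, with kinetic mixing in the open window of visible dark photon searches.
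\end{abstract}

\maketitle

\section{Introduction}

In 2020 the XENON1T Collaboration reported an excess of electron recoils near 2--3 keV \cite{XENON1T}. Down-scattering of a long-lived excited DM state on atomic electrons was soon proposed as its origin \cite{Harigaya,Baryakhtar,Bramante,BKK,He}. XENONnT has since excluded the excess, modeled as a 2.3 keV peak, at about $4\sigma$ \cite{XENONnT}. The line remains a sensitive probe of light DM, and it is important to know which thermal models predict one.

Such a model faces two cosmological conditions. Its $s$-wave annihilation must be small enough for the CMB \cite{Planck}, and its excited state must survive the conversion $\chi_2\chi_2\to\chi_1\chi_1$ \cite{Finkbeiner,Batell}. Baek, Kim and Ko \cite{BKK} addressed the first condition in models where a dark $U(1)$ is broken to $Z_2$ \cite{KW,KMT}, using $p$-wave annihilation into a light dark Higgs. For fermion DM the Yukawa coupling is tied to the keV splitting, which limits the DM mass to $O(1-10)$ MeV. The two states were taken to be equally abundant.

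Later work showed that conversion often removes most of the excited state of light pseudo-Dirac DM \cite{Baryakhtar,CGT,Fitzpatrick}. The most recent study of the local $Z_2$ model finds an excited fraction near $1/2$ with $m_{Z'}<M$, but at $M\simeq40$ GeV, where $s$-wave annihilation is allowed \cite{KKK}. The sub-GeV thermal models of exothermic scattering through kinetic mixing that we know of keep the dark photon heavier than the DM, in order to close the $s$-wave channel $Z'Z'$.

In this paper we remove both the mass restriction and the need for a heavy dark photon, and we derive the excited fraction instead of assuming it. No field or coupling is added to Ref.~\cite{BKK}. We only reverse the hierarchy between the Dirac and Majorana masses. The relevant processes are then
\begin{eqnarray*}
\chi_i\chi_i&\to&Z'_LZ'_L\qquad(p\mbox{-wave freeze-out}),\\
\chi_2\chi_2&\to&\chi_1\chi_1\qquad\ (\mbox{too slow to deplete }\chi_2),\\
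\chi_2\,e&\to&\chi_1\,e\qquad\ \ (\mbox{axial transition}).
\end{eqnarray*}
Our main results are the CMB condition (\ref{eq:window}), the survival bound (\ref{eq:fbound}), the atomic inequality (\ref{eq:atomic}) and the resulting rate (\ref{eq:rate}). We also show, in (\ref{eq:fPD}), that the original hierarchy cannot keep its excited state.

Some ingredients are known. The reversed hierarchy has appeared as a completion of inelastic DM in Refs.~\cite{Elor,Fitzpatrick}. Ref.~\cite{Fitzpatrick} analyses it with a vector transition current and $m_{Z'}>M$. Annihilation of a single Majorana fermion into dark gauge bosons was studied in Refs.~\cite{Duerr,Bell}, and its $p$-wave annihilation into Goldstone bosons in Ref.~\cite{GIM}. We rederive the amplitudes that we need.

\section{Models for (excited) fermion DM}

The dark sector contains a Dirac fermion $\chi$ and a scalar $\Phi$, with $U(1)_X$ charges 1 and 2. The Lagrangian is \cite{KMT,BKK}
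\begin{eqnarray}
{\cal L}&=&{\cal L}_{\rm SM}-\frac14X_{\mu\nu}X^{\mu\nu}-\frac{\epsilon}{2c_W}X_{\mu\nu}B^{\mu\nu}
+\overline\chi(i\slashed D-m_D)\chi+|D_\mu\Phi|^2\nonumber\\
&&-\lambda_\phi\Big(\Phi^\dagger\Phi-\frac{v_\phi^2}{2}\Big)^2
-\frac1{\sqrt2}\left(y\,\Phi^\dagger\overline{\chi^C}\chi+{\rm h.c.}\right).
\label{eq:L}
\end{eqnarray}
We omit the Higgs portal, which our main scenario does not need. With $\Phi=(v_\phi+\phi+iG)/\sqrt2$ we have $m_{Z'}=2g_Xv_\phi$ and $m_\phi^2=2\lambda_\phi v_\phi^2$. The $Z'$ couples to the electromagnetic current with strength $\epsilon e$.

Writing $\chi=(\chi_R+i\chi_I)/\sqrt2$, the Majorana fields have masses $m_{R,I}=m_D\pm yv_\phi$ and the gauge interaction $-ig_XZ'_\mu\overline\chi_R\gamma^\mu\chi_I$. The physical masses are $M\pm\delta/2$, and $\delta\ll M$ can be arranged in two ways:
\begin{align}
\text{pseudo-Dirac:}&\quad M=m_D,\quad\ \ \delta=2yv_\phi,\\
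\text{pseudo-Majorana:}&\quad M=yv_\phi,\quad\ \delta=2m_D.
\end{align}
We call the heavier state $\chi_2$ and the lighter one $\chi_1$. We write $n=n_1+n_2$, $f=n_2/n$, $r=m_\phi/M$ and $z=m_{Z'}^2/M^2$.

We work at tree level and to leading order in the DM velocity. We use the integrated Boltzmann equations, with a Maxwellian DM distribution at temperature $T_\chi$. In the cases below each state annihilates with itself, with $\sigma v=a+bv^2$, and coannihilation is negligible. For $p$-wave freeze-out the yield $Y=n/s$ obeys $dY/dx=-3b\Lambda Y^2/x^3$ after decoupling, where $x=M/T$ and $\Lambda=\sqrt{\pi g_*/45}\,MM_{\rm Pl}$. Hence
\begin{align}
Y=\frac{Y_\infty}{1-x_f^2/x^2}\quad(x\gg x_f),\qquad Y_\infty=\frac{2x_f^2}{3b\Lambda}.
\label{eq:Y}
\end{align}
The first formula is already accurate a few units of $x$ beyond $x_f$. The observed abundance, $MY_\infty=4.36\times10^{-10}$ GeV, requires
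\begin{align}
b\simeq4.7\times10^{-10}\,\frac{x_f^2}{\sqrt{g_*}}\ {\rm GeV}^{-2}.
\label{eq:b}
\end{align}
Our numerical values carry the usual uncertainty of this approximation, a few tens of percent.

The excited fraction evolves as
\begin{align}
\dot f=-n\langle\sigma_\downarrow v\rangle\left[f^2-e^{-2\delta/T_\chi}(1-f)^2\right]
-\Gamma_b\Big[f-\frac1{1+e^{\delta/T}}\Big],
\label{eq:fdot}
\end{align}
where $\Gamma_b$ is the rate of conversion on the plasma. The cross section for $\chi_2\chi_2\to\chi_1\chi_1$ is
\begin{align}
\sigma_\downarrow v=\frac{\overline{|{\cal M}|^2}\,\beta_f}{64\pi M^2},\qquad
\beta_f^2=\frac{v^2}{4}+\frac{2\delta}{M}.
\label{eq:down}
\end{align}
Residual annihilation acts on each state separately and can only bring $f$ closer to $1/2$.

\subsection{Pseudo-Dirac DM model}

This is the case studied in Ref.~\cite{BKK}, with $m_\phi<M<m_{Z'}$ and freeze-out through $\chi_i\chi_i\to\phi\phi$. We insert $y=\delta/2v_\phi$ and $\lambda_\phi=m_\phi^2/2v_\phi^2$ in the cross section given there. Up to terms of order $\delta^4/(M^2v_\phi^4)$,
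\begin{align}
b=\frac{9\,\delta^2}{512\pi v_\phi^4}\,\frac{r^4\sqrt{1-r^2}}{(4-r^2)^2}
\le1.6\times10^{-4}\,\frac{\delta^2}{v_\phi^4},
\label{eq:bPD}
\end{align}
where the maximum is at $r^2=10-\sqrt{84}$. For $M\sim10$ MeV we have $x_f\simeq17$ and $b\simeq4\times10^{-8}\,{\rm GeV}^{-2}$. Thus $v_\phi\lesssim11$ MeV for $\delta=2$ keV.

The same $v_\phi$ fixes the conversion rate. At low velocity the $t$- and $u$-channel $Z'$ exchanges each give $4g_X^2M^2/m_{Z'}^2=M^2/v_\phi^2$. They add in the spin singlet and cancel in the triplet, so that $\overline{|{\cal M}|^2}=M^4/v_\phi^4$. Eqs.~(\ref{eq:down}) and (\ref{eq:bPD}) then give
\begin{align}
\sigma_\downarrow v\ge\frac{M^2}{64\pi v_\phi^4}\sqrt{\frac{2\delta}{M}}\gtrsim44\,b\left(\frac M\delta\right)^{3/2}.
\end{align}
All couplings have dropped out.

Consider the epoch $T\le T_1\equiv\delta/L$, with $L$ a constant, and take $T_\chi\le T$, as appropriate after kinetic decoupling. Put $h=f-e^{-L}$ and $dN=n\langle\sigma_\downarrow v\rangle dt$. Whenever $h>0$, Eq.~(\ref{eq:fdot}) implies $dh/dN\le-h^2$. Therefore $f\le e^{-L}+1/N$ at late times, regardless of the earlier history.

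In this epoch $n/H=3.0\times10^9\,{\rm GeV}^2\,(T/M)$, so that $N\gtrsim5.3\times10^3\sqrt{M/\delta}/L$. Choosing $L=13$ we obtain
\begin{align}
f\lesssim2.3\times10^{-6}+2.5\times10^{-3}\sqrt{\delta/M}.
\label{eq:fPD}
\end{align}
For the benchmark of Ref.~\cite{BKK}, $M=10$ MeV and $\delta=2$ keV, this is $f<4\times10^{-5}$. At a given $\epsilon$, the recoil rate is smaller than the one obtained with $f=1/2$ by at least four orders of magnitude.

\subsection{Pseudo-Majorana DM model}

We now take $m_D\ll yv_\phi$. Then $m_I$ is negative, and the fields with positive masses are $\chi_2=\chi_R$ and $\chi_1=i\gamma_5\chi_I$. This chiral rotation changes the form of the current:
\begin{align}
{\cal L}\supset-g_XZ'_\mu\,\overline\chi_2\gamma^\mu\gamma_5\chi_1
-\frac y2\,\phi\,(\overline\chi_1\chi_1+\overline\chi_2\chi_2),\qquad
y=\frac M{v_\phi}=\frac{2g_X}{\sqrt z}.
\label{eq:axial}
\end{align}
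The gauge coupling is still purely off-diagonal, but it is axial. The Yukawa coupling is no longer suppressed by $\delta$.

The small splitting is technically natural, since $m_D=0$ restores the symmetry $\chi\to\gamma_5\chi$. The equality of the left- and right-handed Yukawa couplings in (\ref{eq:L}) follows from dark charge conjugation, which is broken only by $\epsilon$. A correction to this equality is odd in $\epsilon$, and a single hypercharge line cannot close on the dark sector. It therefore starts at order $(\epsilon g_X)^3$, far below $\delta/M$.

We are mainly interested in the ordering
\begin{align}
m_{Z'}\ll M,\qquad m_\phi\ge3M,
\end{align}
for which the dark Higgs cannot be produced in DM annihilation.

\subsubsection{Relic density}

At freeze-out $\delta$ is negligible. The fields $\psi_\pm=(\chi_2\pm\chi_1)/\sqrt2$ are then two Majorana fermions with opposite axial charges, and they do not coannihilate. Up to relative corrections of order $z$, we can replace a longitudinal $Z'$ by the Goldstone boson $G$ \cite{LQT}. Its interactions are
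\begin{align}
{\cal L}\supset-\frac y2\,\overline\psi_\pm(\phi\pm i\gamma_5G)\psi_\pm
-\frac{m_\phi^2}{2v_\phi}\,\phi\,G^2-\frac{m_\phi^2}{8v_\phi^2}\,G^4 .
\end{align}
The $s$-, $t$- and $u$-channel diagrams for $\psi(p_1)\psi(p_2)\to G(k_1)G(k_2)$ sum to
\begin{align}
{\cal M}=y^2\left[\frac\kappa M\,\overline vu
-\overline v\slashed k_1u\left(\frac1{2p_1\cdot k_1}-\frac1{2p_1\cdot k_2}\right)\right],\qquad
\kappa=\frac{m_\phi^2}{m_\phi^2-s}.
\end{align}
Let $\xi$ and $\eta$ be the two-component spinors, and let $c=\hat{\bf p}\cdot\hat{\bf k}$ in the CM frame. Near threshold $\overline vu=-Mv\,\eta^\dagger\boldsymbol\sigma\cdot\hat{\bf p}\,\xi$ and $\overline v\slashed k_1u=-2M^2\eta^\dagger\boldsymbol\sigma\cdot\hat{\bf k}\,\xi$, while the round bracket equals $vc/2M^2$. Thus
\begin{align}
{\cal M}=y^2v\;\eta^\dagger\boldsymbol\sigma\cdot(c\,\hat{\bf k}-\kappa\,\hat{\bf p})\,\xi ,
\end{align}
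which is a pure $p$-wave. Its square, averaged over spins and angles, is $y^4v^2(3\kappa^2-2\kappa+1)/6$. Dividing by $64\pi M^2$ gives
\begin{align}
b=\frac{y^4F}{192\pi M^2},\qquad F=\frac{r^4+8}{(r^2-4)^2},
\label{eq:bM}
\end{align}
with the dependence on $r$ known from Ref.~\cite{GIM}. For $r\ge3$ we have $1<F<3.6$.

Around $M=0.5$ GeV we take $x_f=20$ and $\sqrt{g_*}=3.5$. The ratio $x_f^2/\sqrt{g_*}$ changes little between $0.1$ GeV and a few GeV. Eq.~(\ref{eq:b}) then gives $b=5.4\times10^{-8}\,{\rm GeV}^{-2}$, or
\begin{align}
y^2=\frac{5.7\times10^{-3}}{\sqrt F}\,\frac M{\rm GeV},\qquad
v_\phi^2=175\,\sqrt F\;\frac M{\rm GeV}\ {\rm GeV}^2 .
\label{eq:vphi}
\end{align}
The dark sector is weakly coupled. The process $Z'\leftrightarrow e^+e^-$ keeps it in equilibrium with the SM for $\epsilon\gg10^{-9}$.

\subsubsection{CMB bound}

Two identical fermions in the $s$-wave form a spin singlet. There are three channels to examine.

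The first is $\psi\psi\to Z'^*\to f\overline f$. At threshold the axial current is proportional to the total momentum, and it vanishes when contracted with the conserved electromagnetic current. The $p$-wave part of this channel is negligible for the values of $\epsilon$ that we consider.

The second is annihilation into two transverse dark photons. Relative to a vector coupling, the two $\gamma_5$'s only reverse the sign of $M$ in the numerator of the fermion propagator. That term drops out of the trace with the singlet projector $(\slashed p+M)\gamma_5$. The standard vector result therefore applies:
\begin{align}
a_2=\frac{g_X^4}{16\pi M^2}\,\frac{(1-z)^{3/2}}{(1-z/2)^2},\qquad
\frac{a_2}{b}\le\frac{3z^2}{4F},
\label{eq:a2}
\end{align}
where we used $g_X^4=y^4z^2/16$. For a vector current this channel would set the relic density. Here it is suppressed by $m_{Z'}^4/M^4$ relative to the longitudinal one.

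The third is $\psi\psi\to GGG$, which does not vanish as $m_{Z'}\to0$. The importance of such final states for pseudoscalar mediators was noted in Ref.~\cite{KSW}. At threshold define $x_k=\omega_k/M$ for the Goldstone energies, $s_k=1-x_k$ and $\kappa_k=r^2/(r^2-4s_k)$, so that $\sum_ks_k=1$. The amplitude is $i{\cal M}=(y^3/M^2)(\overline v\gamma_5u)A$, with
\begin{align}
A=-\frac{\sum_ks_kx_k}{x_1x_2x_3}+\sum_k\kappa_k-\sum_k\kappa_ks_k .
\end{align}
The first term comes from three emissions off the fermion line. The second comes from one emission together with $\phi^*\to GG$. The third comes from an $s$-channel $G^*$, followed by the quartic vertex or by $\phi$ exchange.

Let $e_2=s_1s_2+s_2s_3+s_3s_1$ and $e_3=s_1s_2s_3$. Then $\sum_ks_kx_k=2e_2$ and $x_1x_2x_3=e_2-e_3$, which gives
\begin{align}
A=\sum_k\frac{4s_k(1-s_k)}{r^2-4s_k}-\frac{2e_3}{e_2-e_3}.
\end{align}
This vanishes when any one Goldstone boson is soft, as it should. The sum lies between 0 and $4/r^2$. The last fraction lies between 0 and $1/4$, because $e_2\ge9e_3$. Hence $A^2<1/5$ for $r\ge3$. With $\sum|\overline v\gamma_5u|^2=8M^2$ and the phase space $M^2/(64\pi^3\cdot3!)$,
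\begin{align}
a_3=\frac{y^6\langle A^2\rangle}{768\pi^3M^2},\qquad
\frac{a_3}{b}<\frac{y^2}{20\pi^2F}<3\times10^{-5}\,\frac M{\rm GeV}.
\label{eq:a3}
\end{align}

Planck requires $f_{\rm eff}\langle\sigma v\rangle/M<3.2\times10^{-28}\,{\rm cm^3\,s^{-1}\,GeV^{-1}}$ \cite{Planck}. For two equally populated states $\langle\sigma v\rangle=a/2$. With the conservative choice $f_{\rm eff}=1$, the limit becomes $a/b<1.0\times10^{-3}\,(M/{\rm GeV})$. By (\ref{eq:a2}) and (\ref{eq:a3}), it is satisfied whenever
\begin{align}
m_{Z'}\lesssim0.18\,M\left(\frac M{\rm GeV}\right)^{1/4}.
\label{eq:window}
\end{align}
The bound $m_{Z'}\gtrsim10$ MeV from $N_{\rm eff}$ \cite{Ibe} is compatible with this for $M\gtrsim0.1$ GeV.

\subsubsection{Excited-state fraction}

For $\chi_2\chi_2\to\chi_1\chi_1$, the exchange of a $Z'$ with momentum ${\bf q}$ gives, up to an overall sign, the spin operator
\begin{align}
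y^2\,O({\bf q})=y^2\,\frac{m_{Z'}^2\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2
+(\boldsymbol\sigma_1\cdot{\bf q})(\boldsymbol\sigma_2\cdot{\bf q})}{m_{Z'}^2+{\bf q}^2}.
\end{align}
Exchange of $\phi$ occurs only in the $s$-channel and is of higher order in velocity. Put $w=m_{Z'}^2/(m_{Z'}^2+{\bf q}^2)\le1$. On the singlet $O=-(1+2w)$. On the triplet $O=1-2(1-w)\Pi$, where $\Pi$ projects on zero spin along ${\bf q}$.

The $t$- and $u$-channels add in the singlet and subtract in the triplet. Since ${\rm Tr}\,\Pi_t\Pi_u\ge0$,
\begin{align}
\frac{\overline{|{\cal M}|^2}}{y^4}&\le(1+w_t+w_u)^2+(1-w_t)^2+(1-w_u)^2\nonumber\\
&=3+2(w_t^2+w_tw_u+w_u^2)\le9 .
\end{align}
There is no enhancement from the light mediator. The Born approximation is adequate because $y^2\ll1$ and $g_X^2M/m_{Z'}=y^2\sqrt z/4\ll1$. Eqs.~(\ref{eq:down}) and (\ref{eq:bM}) now give
\begin{align}
\sigma_\downarrow v\le\frac{27\,b}{F}\,\beta_f .
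\label{eq:downM}
\end{align}
The ratio $\sigma_\downarrow v/b$ was at least of order $(M/\delta)^{3/2}$ on the pseudo-Dirac branch. Here it is of order $(\delta/M)^{1/2}$ at low temperature.

We next turn (\ref{eq:downM}) into a bound on $f$. Let $\zeta=x/x_f$, and hold $g_*$ fixed. DM cannot cool faster than by free expansion, so $T_\chi\ge T_f/\zeta^2$. Let $T_b\le T_f/4$ be a temperature below which $\Gamma_b$ is negligible.

A process at temperature $T'$ drives $f$ towards $1/(1+e^{\delta/T'})\ge1/2-\delta/4T'$. Consequently $1/2-f\le\delta/4T_b$ up to $\zeta=2$. Afterwards the plasma term in (\ref{eq:fdot}) can only decrease $1/2-f$ whenever that quantity exceeds $\delta/4T_b$. For $f\le1/2$, the first bracket in (\ref{eq:fdot}) is at most $\frac14\min(1,2\delta/T_\chi)$. It follows that
\begin{align}
\frac12-f\le\frac\delta{4T_b}+\frac14\int_2^\infty\frac{d\zeta}\zeta\,\frac nH\,
\langle\sigma_\downarrow v\rangle\min\Big(1,\frac{2\delta}{T_\chi}\Big).
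\label{eq:fint}
\end{align}

With $\tau=T_\chi/2\delta$ we have $\langle\beta_f\rangle^2\le(2\delta/M)(1+3\tau/2)$. Treating $\tau\le1$ and $\tau\ge1$ separately,
\begin{align}
\langle\beta_f\rangle\min(1,\tau^{-1})\le\sqrt{\frac{5\delta}M}\,\min(1,\tau^{-1/2})
\le\sqrt{\frac{5\delta}M}\,\min(1,\nu\zeta),\qquad\nu=\sqrt{\frac{2x_f\delta}M}.
\end{align}
Eq.~(\ref{eq:Y}) gives $n/H=(2x_f/3b)\,\zeta/(\zeta^2-1)$, so $b$ cancels in (\ref{eq:fint}). For $\nu<1/2$ the remaining integral satisfies
\begin{align}
\int_2^\infty\frac{\min(1,\nu\zeta)}{\zeta^2-1}\,d\zeta
\le\nu\left[1+\ln\frac1{2\nu}+\frac12\ln\frac43\right]\le\nu\left[1+\ln\frac1\nu\right].
\end{align}
We arrive at
\begin{align}
\frac12-f\le\frac\delta{4T_b}+\frac{9\sqrt{10}}{2F}\,x_f^{3/2}\,\frac\delta M
\left[1+\frac12\ln\frac M{2x_f\delta}\right].
\label{eq:fbound}
\end{align}
The second term depends neither on the couplings nor on the time of kinetic decoupling. At a given scale factor, the actual decrease of $g_*$ and the onset of matter domination both lower $n/H$.

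We can take $T_b=50$ keV. Dark photons have disappeared by then, and $n_{e^\pm}\simeq5\times10^{-17}\,{\rm GeV}^3$. The reference cross section
\begin{align}
\sigma_e=\frac{4\alpha_{\rm em}\epsilon^2g_X^2m_e^2}{m_{Z'}^4}
\end{align}
is below $5\times10^{-15}\,{\rm GeV}^{-2}$ for our benchmarks, which gives $\Gamma_b/H<10^{-3}$. For $\delta=2$ keV, Eq.~(\ref{eq:fbound}) yields $f>0.43$ at $M=0.25$ GeV and $f>0.47$ at $M=1$ GeV.

\subsubsection{Electron recoil rate}

An axial current might seem to suppress the signal by $v^2\sim10^{-6}$. For exothermic scattering the suppression is only of order $\delta/m_e$, and it can be bounded without computing a new atomic form factor.

Let the DM transfer momentum ${\bf q}={\bf p}-{\bf p}'$ to the atom, and put $\bar{\bf v}=({\bf p}+{\bf p}')/2M$. The energy transfer is $\omega=\delta+{\bf q}\cdot\bar{\bf v}$. Let $\rho$ and ${\bf j}$ be the transition matrix elements of the electron density and current. A vector DM current gives an amplitude proportional to $\rho$. The axial current is $(\boldsymbol\sigma\cdot\bar{\bf v},\boldsymbol\sigma)$, and it gives, with the same prefactor,
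\begin{align}
\boldsymbol\sigma\cdot{\bf W},\qquad{\bf W}=\bar{\bf v}\rho-{\bf j}.
\end{align}
Averaging over the DM spin replaces $|\rho|^2$ by $|{\bf W}|^2$. Current conservation, ${\bf q}\cdot{\bf j}=\omega\rho$, fixes the longitudinal component:
\begin{align}
\hat{\bf q}\cdot{\bf W}=-\frac\delta q\,\rho .
\end{align}

For the transverse components we treat the atom as closed shells of nonrelativistic electrons in a local, spin-independent mean field. The spin current of each electron is $(i/2m_e)\,\boldsymbol\sigma_e\times{\bf q}\,e^{i{\bf q}\cdot{\bf r}}$. It has the same orbital matrix element as the density \cite{Liu}. After the sum over electron spins it does not interfere with the other terms, and it contributes $q^2|\rho|^2/2m_e^2$. The remaining transverse contribution is a square. Hence, for every pair of initial and final orbitals,
\begin{align}
\sum_{\rm spins}|{\bf W}|^2\ge\left(\frac{\delta^2}{q^2}+\frac{q^2}{2m_e^2}\right)\sum_{\rm spins}|\rho|^2
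\ge\frac{\sqrt2\,\delta}{m_e}\sum_{\rm spins}|\rho|^2 ,
\end{align}
where the last step is the inequality of arithmetic and geometric means. The final factor is independent of ${\bf q}$ and of the DM velocity. At equal masses, couplings and $f$, the axial and vector spectra therefore obey
\begin{align}
\frac{dR}{dE_R}\ge\frac{\sqrt2\,\delta}{m_e}\,\frac{dR_V}{dE_R}.
\label{eq:atomic}
\end{align}
This holds for any halo, mediator mass and detector efficiency. The constant is nearly optimal: for a free electron at rest and slow, heavy DM, $q^2=2m_e\delta$ and the ratio is $3\delta/2m_e$.

For $R_V$ we use the xenon rate of Ref.~\cite{BKK}, with $\delta=2$ keV and a local density of $0.3\,{\rm GeV/cm^3}$. In our convention for $\epsilon$ it reads
\begin{align}
R_V\simeq4.8\times10^9\,(2f)\,\epsilon^2g_X^2\left(\frac{\rm GeV}M\right)\left(\frac{\rm GeV}{m_{Z'}}\right)^4/{\rm ton}/{\rm year}.
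\end{align}
As a check, this equals the rate on 32 free electrons per atom with $\sigma v=\sigma_e\sqrt{2\delta/m_e}$. Using $g_X=m_{Z'}/2v_\phi$ and (\ref{eq:vphi}), we find
\begin{align}
R\gtrsim1.4\,\frac{2f}{\sqrt F}\left(\frac\epsilon{3\times10^{-4}}\right)^2
\left(\frac{50\,{\rm MeV}}{m_{Z'}}\right)^2\left(\frac{\rm GeV}M\right)^2/{\rm ton}/{\rm year}.
\label{eq:rate}
\end{align}
The dark couplings have been eliminated in favor of the relic density.

For scattering on the nuclear charge, ${\bf W}/\rho$ is the mean of the initial and final relative velocities. Nuclear recoils are then suppressed by at least $v^2+2\delta/\mu_{\chi N}\lesssim3\times10^{-5}$, where $\mu_{\chi N}$ is the reduced mass. The effective proton cross section is below $10^{-41}\,{\rm cm}^2$ for our benchmarks.

\subsubsection{Lifetime and benchmarks}

The excited state decays into $\chi_1\nu\overline\nu$ and $\chi_1\gamma\gamma\gamma$ through the electromagnetic current. The spectral tensor of that current is proportional to $(k^\mu k^\nu-k^2g^{\mu\nu})(k^2)^\ell$, with $\ell=2$ and $\ell=4$ respectively. A vector transition selects its time component, ${\bf k}^2$, and an axial transition selects its spatial trace, ${\bf k}^2+3k^2$. Integration at $k^0=\delta$ gives
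\begin{align}
\frac{\Gamma}{\Gamma_V}=1+\frac{3\int_0^1t^2(1-t^2)^{\ell+1}dt}{\int_0^1t^4(1-t^2)^\ell\,dt}=2\ell+3 .
\end{align}
With the vector widths $\Gamma_V$ of Refs.~\cite{Batell,CGT}, both partial lifetimes exceed $10^{45}$ s for our benchmarks. The one-photon amplitude is odd in $\epsilon$ and vanishes at first order, because the mixing is proportional to $k^2$. Since $(\epsilon g_X)^3<10^{-18}$, it does not affect the survival of $\chi_2$.

\begin{table}
\caption{\label{tab} Thermal benchmarks for $\delta=2$ keV, $\epsilon=3\times10^{-4}$ and $m_\phi=10M$. The CMB column is the upper bound on $a/b$ from (\ref{eq:a2}) and (\ref{eq:a3}), divided by the Planck limit. The last two columns are the lower bounds (\ref{eq:fbound}) and (\ref{eq:rate}).}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
&$M$ [GeV]&$m_{Z'}$ [MeV]&$v_\phi$ [GeV]&$y$&$g_X$&CMB&$f$&$R$ [/ton/year]\\
\hline
A&0.25&30&6.8&0.037&$2.2\times10^{-3}$&0.6&0.44&50\\
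B&0.5&50&9.5&0.052&$2.6\times10^{-3}$&0.2&0.46&5\\
C&1&50&13.5&0.074&$1.9\times10^{-3}$&0.03&0.47&1.2
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists three examples. The $Z'$ decays into $e^+e^-$ like a minimal dark photon. We chose $(m_{Z'},\epsilon)$ in the gap between the prompt searches \cite{NA48,BaBar} and the long-lived searches \cite{FASER}.

Point A gives a line of the size once suggested by XENON1T, and it is in conflict with XENONnT. That experiment had $1.16$ ton-years of exposure and a background of $15.8$ events/ton/year/keV \cite{XENONnT}. Counting events in a 2 keV window, we estimate its sensitivity to be about 10 events/ton/year. The bounds for points B and C lie below this level by factors of about two and eight. Xenon detectors thus already probe thermal DM at values of $\epsilon$ that accelerators have not reached.

We have not performed a likelihood fit. Eq.~(\ref{eq:rate}) is a lower bound, so it can be used directly for exclusion. A precise prediction would also need the transverse convection response of xenon \cite{Catena,Liang} and relativistic corrections. We expect these to change the rate by a factor of order one, but we have not computed them.

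Finally, the mass ordering of Ref.~\cite{BKK}, $m_\phi<M$ and $m_{Z'}+m_\phi>2M$, can also be used on this branch. For $m_\phi\ll M$ the $p$-wave channel $\phi\phi$ has $b=3y^4/128\pi M^2$. Eqs.~(\ref{eq:vphi}), (\ref{eq:fbound}) and (\ref{eq:rate}) then hold with $F=9/2$, and the DM mass is again free of the 10 MeV restriction. This ordering needs a Higgs portal, so that $\phi$ thermalizes and decays before BBN.

\section{Conclusion}

We have studied the two ways in which the local $Z_2$ fermion model can have a keV splitting. On the pseudo-Dirac branch, freeze-out into dark Higgs pairs requires a small $v_\phi$, and the same $v_\phi$ depletes the excited state. On the pseudo-Majorana branch, annihilation into longitudinal dark photons is in the $p$-wave. The leading $s$-wave channels satisfy the Planck bound for a sufficiently light dark photon, and almost half of the DM remains excited.

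The fermion DM mass compatible with a line near present sensitivity thereby rises from $O(10)$ MeV to $0.25$--$1$ GeV. No resonance, light dark Higgs or modified cosmology is needed. The minimum line rate is fixed by the masses and $\epsilon$, so that a xenon line search and a visible dark photon search at 30--50 MeV test the same parameters.

\section*{Note Added}

Several other papers consider related spectra. Refs.~\cite{niDM,Parity} use unequal Majorana masses to obtain diagonal axial couplings, whereas our current is purely off-diagonal. Ref.~\cite{Lmutau} has a dominant Majorana mass, with a large splitting, in a $U(1)_{L_\mu-L_\tau}$ model. Ref.~\cite{Leng} considers endothermic scattering of pseudo-Majorana DM through a radion. Ref.~\cite{Spin0} combines $p$-wave freeze-out with exothermic nuclear scattering through a spin-0 portal. To our knowledge, the light dark photon regime (\ref{eq:window}) has not been used for exothermic DM before, and the bounds (\ref{eq:fPD}), (\ref{eq:fbound}) and (\ref{eq:atomic}) are new.

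\end{document}
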